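\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\bR{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic operators with large singular drifts]{Boundary value problems for parabolic operators with large singular drifts in a time-varying domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Dirichlet problem for parabolic operators, in divergence or non-divergence form, in a rough time-varying domain when the drift has size $K/d$. Here $d$ is the distance to the parabolic boundary and $K$ is arbitrary. The hypothesis $o(1/d)$ of Cho, Dong, and Kim is replaced by the vanishing of a logarithmic mean over scales, and the solutions keep the boundary decay exponent of the principal part. In domains of John type, this condition characterizes the temperate majorants of order $1/d$ for which the conclusion holds.
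\end{abstract}

\maketitle

\section{Introduction}

Let $Q\subset \bR^n\times(0,T)$, $n\ge1$, be a bounded domain. This paper concerns the divergence form operator
\begin{equation*}\label{D}\tag{D}
Lu=D_tu-D_j(a_{ij}D_iu)+b_iD_iu-D_i(c_iu)+c_0u,
\end{equation*}
the non-divergence form operator
\begin{equation*}\label{ND}\tag{ND}
Lu=D_tu-a_{ij}D_{ij}u+b_iD_iu+c_0u,
\end{equation*}
and the Dirichlet problem
\begin{equation*}\label{DP}\tag{DP}
Lu=f\quad\text{in }Q,\qquad u=g\quad\text{on }\partial_pQ.
\end{equation*}
We write $b=(b_1,\dots,b_n)$, $c=(c_1,\dots,c_n)$, and $f=f_0-D_if_i$, with $c_i=f_i=0$, $1\le i\le n$, in the case \eqref{ND}. The distance to the parabolic boundary $\partial_pQ$ is denoted by $d$. We ask how fast $b$ and $c$ may grow as $d\to0$.

Cho, Dong, and Kim \cite[Theorem 1.3]{CDK} solved \eqref{DP} with $g=0$, for both forms, when $Q$ satisfies an exterior measure condition, $L1\ge0$, and
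\begin{equation}\label{littleo}
|b|,\ |c|=o(d^{-1}).
\end{equation}
They allow $f$ to have size $d^{\beta-2}$ and obtain $|u|\le Nd^\beta$, for every $\beta$ below a constant $\beta_1$ that does not depend on $b$ and $c$. They also show that this estimate can fail when $d|b|\to1$. We prove that $d|b|$ need not tend to zero, or even be small. It only has to tend to zero in the mean over scales, and this condition cannot be weakened.

Operators without lower-order terms have since been treated in more general domains. For \eqref{D}, Hidalgo-Palencia, Hutcheson, and Kasel \cite{HHK} solved the Dirichlet problem with continuous and H\"older data under backward capacity and Hausdorff content conditions. Hara \cite{Ha1,Ha2} treated singular right-hand sides in cylinders satisfying a capacity density condition. Lower-order terms are added in \cite{Ha2} by a short-time perturbation argument; see \cite{Ha0} for elliptic equations.

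The results that we know for drifts of size $1/d$ are of three kinds. In the first, $d|b|$ is small at every scale, pointwise or on average over Whitney cubes \cite{BES,Ho,Pa}. In the second, $b$ may be large but satisfies a Carleson measure condition. This theory is due to Hofmann and Lewis \cite{HL}, and its elliptic part was extended to domains with Harnack chains by Hofmann \cite{Ho} and by Akman and Hofmann \cite{AH}. In the third, $b$ is divergence free \cite{MP}. Theorem C of \cite{AH} solves the continuous elliptic Dirichlet problem in each of the three situations. A Carleson condition requires that a sum over scales be bounded, whereas we allow any sublinear growth of the relevant sum. We use no structure of $b$ and no connectivity of $Q$. On the other hand, we do not address $L_p$ boundary data, the main subject of \cite{HL,Ho,AH}.

We now fix the notation, largely as in \cite{CDK}. For $X=(x,t)$ and $Y=(y,s)$, put $|X-Y|=\max\{|x-y|,|t-s|^{1/2}\}$ and
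\[
C_r(Y)=B_r(y)\times(s-r^2,s),\qquad \hat C_r(Y)=B_r(y)\times(s-r^2,s+r^2).
\]
A point $(x_0,t_0)\in\partial Q$ belongs to $\partial_pQ$ if there is a continuous curve $x(t)$ with $x(t_0)=x_0$ and $(x(t),t)\in Q$ for all $t>t_0$ close to $t_0$. We set $d(X)=\dist(X,\partial_pQ)$ for $X\in\bR^{n+1}$ and $Q_\delta=\{X\in Q:d(X)>\delta\}$. The subscript ``loc'' refers to the sets $Q_\delta$, $\delta>0$.

The coefficients $a_{ij}$ are measurable on $\bR^{n+1}$ and, for some $\nu\in(0,1]$,
\begin{equation*}\tag{UE}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}|\le\nu^{-1}.
\end{equation*}
In the case \eqref{ND} they are also symmetric and VMO in $x$, that is,
\[
\omega_a(R):=\sup_{r\le R,\ Y,\ i,j}\frac1{|C_r|}\int_{C_r(Y)}\Big|a_{ij}(x,t)-\frac1{|B_r|}\int_{B_r(y)}a_{ij}(z,t)\,dz\Big|\,dX\to0
\]
as $R\to0$. We fix $p_0>(n+2)/2$ and always assume that
\begin{equation}\label{sign}
b,c\in L_{2p_0,\loc}(Q),\qquad c_0\in L_{p_0,\loc}(Q),\qquad L1=c_0-D_ic_i\ge0,
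\end{equation}
the last in the sense of distributions. The principal part of $L$ is denoted by $L_0$, and $L_h=L_0+h_iD_i$ for a vector field $h$.

For a bounded open set $U$, let $V(U)$ consist of the functions $u\in C(\bar U)$ such that
\begin{align*}
&D_tu,\ D^2u\in L_{p_0}(U),\quad Du\in L_{2p_0}(U)&&\text{for \eqref{ND}},\\
&Du\in L_2(U),\quad D_tu=g_0+D_ig_i\ \text{ with }g_0\in L_1(U),\ g_i\in L_2(U)&&\text{for \eqref{D}}.
\end{align*}
The solution space is $W(Q)=C(\bar Q)\cap V_{\loc}(Q)$. Equations and inequalities hold almost everywhere for \eqref{ND} and weakly for \eqref{D}. This gives the same notion of solution as in \cite{CDK}. Data and coefficients are measured by
\[
[f]_{s,p}=\sup_{X\in Q}d(X)^{s-(n+2)/p}\|f\|_{L_p(Q\cap\hat C_{d(X)/2}(X))},
\]
which is finite if $|f|\le Kd^{-s}$. For $\beta\in(0,1)$, the space $F_\beta$ is defined by the norm
\[
\|f\|_{F_\beta}=[f_0]_{2-\beta,p_0}+\sum_{i=1}^n[f_i]_{1-\beta,2p_0}.
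\]
It contains the space of the same name in \cite{CDK}.

The domain enters only through the boundary decay of the principal part.

\begin{defn}
For $C=C_r(Y)$ with $Y\in Q$, let $\cS_h(C)$ be the set of functions $v$ on $Q\cap C$ such that $v\in V(Q_\delta\cap C)$ for all $\delta>0$, $v\le0$ outside $Q_\delta$ for some $\delta>0$, and $L_hv\le0$ in the open set $\{v>0\}$. The value $v(Y)$ is defined by continuity. Consider the estimate
\begin{equation}\label{decay}
v(Y)\le N_0\Big(\frac{d(Y)}r\Big)^{\alpha}\sup_{Q\cap C_r(Y)}v_+\qquad\text{for all }Y\in Q,\ r>0,\ v\in\cS_h(C_r(Y)).
\end{equation}
We let $\beta_*=\beta_*(L_0,Q)$ be the supremum of those $\alpha\in[0,1]$ for which \eqref{decay} holds with $h=0$ and some $N_0\ge1$.
\end{defn}

Under the exterior measure condition one has $\beta_*\ge\beta_1>0$; see the Appendix. For \eqref{D}, the boundary estimate of \cite[Theorem 1.2 and Corollary 1.13]{HHK} and the comparison principle give $\beta_*>0$ under the Hausdorff content condition as well.

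The following condition takes the place of \eqref{littleo}.

\begin{defn}
For a function or vector field $h$ on $Q$, put
\[
\cM_h(Z,s)=s^{-n-3}\int_{Q\cap\hat C_s(Z)}d^2|h|\,dX.
\]
We say that $h$ satisfies \emph{the condition} (M) if for each $\eps>0$ there is $K_\eps\ge0$ such that
\begin{equation}\label{M}
\int_r^R\cM_h(Z,s)\,\frac{ds}s\le\eps\ln\frac Rr+K_\eps
\end{equation}
for all $Z=(z,t_Z)\in\partial_pQ$ and $0<r<R\le\sqrt{t_Z}$.
\end{defn}

Up to a constant, $\cM_h(Z,s)$ is the average of $d|h|$ over $\hat C_s(Z)$ with the weight $d/s$, which discounts tangential approach. So (M) says that $d|h|\to0$ non-tangentially in the logarithmic mean, uniformly along the boundary.

\begin{theorem}\label{main}
Let $L$ be of the form \eqref{D} or \eqref{ND}, and let $0<\beta<\beta_*$. Suppose that $[b-c]_{1,2p_0}\le K<\infty$ and that $b-c$ satisfies {\rm(M)}. Then for each $f\in F_\beta$ the problem \eqref{DP} with $g=0$ has a unique solution $u\in W(Q)$, and
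\begin{equation}\label{est}
|u|\le Nd^\beta\|f\|_{F_\beta}\quad\text{in }Q.
\end{equation}
Here $N$ depends only on $L_0$, $Q$, $T$, $p_0$, $\beta$, $K$, and the constants $K_\eps$. If moreover $(c_0,c)\in F_\beta$, then \eqref{DP} has a unique solution in $W(Q)$ for every $g\in C(\overline{\partial_pQ})$.
\end{theorem}

The conclusion fails for $\beta>\beta_*$ even when $L=L_0$ (Proposition \ref{proA}). Thus the bound $\beta_*$ cannot be raised, and the class of domains cannot be enlarged.

\begin{ex}\label{examples}
(a) Let $\gamma_j$ be the essential supremum of $d|h|$ on $Q\cap\{2^{-j-1}<d\le2^{-j}\}$. Then $\cM_h(Z,s)\le Ns^{-1}\sum_{2^{-j}\le2s}2^{-j}\gamma_j$, so the integral in \eqref{M} is at most $N\sum_{r\le2^{-j}\le2R}\gamma_j+N\sup_j\gamma_j$. Hence (M) holds if the $\gamma_j$ are bounded and
\[
\sup_i\,(\gamma_{i+1}+\dots+\gamma_{i+m})=o(m)\quad\text{as }m\to\infty.
\]
The case $\gamma_j\to0$ is \eqref{littleo}, so Theorem \ref{main} contains \cite[Theorem 1.3]{CDK}. One may also take $|h|=K/d$ on the layers for which $j$ is a perfect square, and $h=0$ elsewhere. For large $K$ such a drift is not small, and in a smooth cylinder the measure $d|h|^2dX$ is infinite, so it is not a Carleson measure.

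(b) Every $h\in L_{n+2}(Q)$ satisfies (M). Indeed, H\"older's inequality gives $\cM_h(Z,s)\le Ns^{-1}\|dh\|_{L_{n+2}(Q\setminus Q_s)}$, whence $\int_0^\infty\cM_h^{n+2}\,ds/s\le N\int_Q|h|^{n+2}$.

(c) If $|h|\le K/\sqrt t$, then (M) holds, since $\cM_h(Z,s)\le NKs/\sqrt{t_Z}$ for $s\le\sqrt{t_Z}$.
\end{ex}

For the converse we need the lateral boundary to be accessible. We say that $Q$ satisfies \emph{the condition} (J) if there is $J\ge1$ with the following property. For each $Z=(z,t_Z)\in\partial_pQ$ with $t_Z>0$ there is a curve $X_Z(s)=(x(s),t_Z-s^2)$, $0\le s\le\sqrt{t_Z}/J$, such that $x(0)=z$, $x$ is $J$-Lipschitz, and
\[
X_Z(s)\in Q,\qquad d(X_Z(s))\ge s/J\qquad\text{for }s>0.
\]
Examples are cylinders $\Omega\times(0,T)$ over John domains and time-varying $\mathrm{Lip}(1,1/2)$ cylinders over $(0,T)$. We call a Borel function $\gamma:Q\to(0,\infty)$ \emph{temperate} if for each $A$ there is $N_A$ such that
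\[
\gamma(X)\le N_A\gamma(Y)\quad\text{whenever }|X-Y|\le A\min\{d(X),d(Y)\}.
\]
A concave modulus of continuity composed with $d$ is temperate, so the drifts in \eqref{littleo} have majorants $\gamma/d$ with $\gamma$ temperate.

\begin{theorem}\label{converse}
Fix $L_0$ in either form. Suppose that $\beta_*>0$ and that $Q$ satisfies {\rm(J)}. For a bounded temperate function $\gamma$ the following are equivalent.
\begin{itemize}
\item[(i)] The function $\gamma/d$ satisfies {\rm(M)}.
\item[(ii)] For every $K$ and every $L$ with principal part $L_0$ such that $|b|,|c|\le K\gamma/d$, the conclusion of Theorem \ref{main} holds for all $\beta\in(0,\beta_*)$.
\item[(iii)] There is $\beta\in(0,1)$ such that, for every $K$ and every $b$ with $|b|\le K\gamma/d$, the equation $L_bu=d^{\beta-2}$ has a solution $u\in W(Q)$ with $d^{-\beta}u$ bounded.
\end{itemize}
\end{theorem}

So (M) is the exact condition for solvability with a decay exponent independent of the size of the drift, which is the form of the result in \cite{CDK}. The boundedness of $\gamma$ is also necessary along the lateral boundary (Remark \ref{unbounded}). We do not know the exact condition in domains without (J).

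If the exponent may depend on the drift, then one value of $\eps$ in \eqref{M} suffices, and a term of Carleson type can be added.

\begin{theorem}\label{third}
Suppose that $\beta_*>0$. For each $K$ there is $\eps_0=\eps_0(L_0,Q,T,p_0,K)>0$ with the following property. Let $b-c=h^0+h^1$, where $[h^0]_{1,2p_0},[h^1]_{1,2p_0}\le K$. Assume that $h^1$ satisfies \eqref{M} for $\eps=\eps_0$ and some $K_{\eps_0}$, and that
\begin{equation}\label{potential}
L_0w\ge|h^0|^2,\qquad 0\le w\le K\qquad\text{for some }w\in V_{\loc}(Q).
\end{equation}
Then the conclusion of Theorem \ref{main} holds for all sufficiently small $\beta>0$.
\end{theorem}

Condition \eqref{potential} says that $|h^0|^2$ has a bounded Green potential. In the model case of the heat operator in a half-space, with $|h^0|\le K/d$, the potential is bounded when $d|h^0|^2dX$ is a Carleson measure, as in \cite{HL}. Its probabilistic counterpart is the BMO criterion for exponential martingales \cite{Ka}. The hypothesis on $h^1$ holds in particular if $d|h^1|$ is small.

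The main point of the proofs is a growth lemma for $L_{b-c}$. In \cite{CDK} the drift becomes small after rescaling, and one scale is enough. Under (M) the drift can be large at any given scale, and the scales at which it is large depend on the boundary point. We therefore start at a point where a subsolution is within $\Delta_0$ of its supremum, and move toward the boundary through nested cylinders that are chosen according to the subsolution. The gap $\Delta_k$ between its value at the $k$th center and its supremum in the $k$th cylinder is halved when the drift is small there. Otherwise it grows by a bounded factor. The cylinders shrink to a boundary point, so (M) gives $\sum_k\Delta_k\le N\Delta_0$, which is the growth lemma. A second pass through the scales raises the exponent to $\beta_*$. The estimate \eqref{est} then follows by the weighted supremum argument of Cho and Safonov \cite{CS}, as adapted in \cite{CDK}. For Theorem \ref{converse} we construct a drift that carries interior values along the curves $X_Z$ with almost no loss.

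Section \ref{sec2} collects standard facts. The growth lemma is proved in Section \ref{sec3}, the weighted estimate in Section \ref{sec4}, and the three theorems in Section \ref{sec5}. The Appendix contains the two properties of $\beta_*$ quoted above.

\section{Auxiliary results}\label{sec2}

\begin{lemma}\label{geom}
Let $X=(x,t)\in Q$. Then $d(X)\le\sqrt t$. For $r\le d(X)$ we have $Q\cap\hat C_r(X)=B_r(x)\times(t-r^2,t')$ with some $t'\in(t,t+r^2]$.
\end{lemma}

\begin{proof}
Follow a segment from a point of $Q$ to a point with a smaller time coordinate. If it leaves $Q$, its first point outside $Q$ lies in $\partial_pQ$. The segment from $X$ to $(x,0)$ gives the first claim. Since $\hat C_r(X)$ is convex and does not meet $\partial_pQ$, every point of $\hat C_r(X)$ that is earlier than some point of $Q\cap\hat C_r(X)$ lies in $Q$. This gives the second claim.
\end{proof}

By taking maximal separated subsets, we see that $Q_\delta$ is covered by finitely many of the cylinders $Q\cap\hat C_{d(X)/4}(X)$, $X\in Q_\delta$. In the same way, if $d(Y)\le r$ and $\sigma\in(0,1)$, then
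\begin{equation}\label{cover}
r^{s-(n+2)/p}\|f\|_{L_p(Q_{\sigma r}\cap C_r(Y))}\le N(n,s,p,\sigma)[f]_{s,p}.
\end{equation}

The next lemma is a variant of \cite[Lemma 2.4]{CDK}.

\begin{lemma}\label{chain}
Let $u\in V(U)$.

{\rm(i)} If $G$ is smooth near $u(\bar U)$, then $G(u)\in V(U)$. If $G'\ge0$, $h\in L_2(U)$, and $L_hu\le0$ in an open subset of $U$, then $L_hG(u)\le-G''(u)a_{ij}D_iuD_ju$ in that subset.

{\rm(ii)} Let $b,c\in L_2(U)$, $c_0\in L_1(U)$, and $L1\ge0$. If $u\ge0$ and $Lu\le f$ in an open subset of $U$, then $L_{b-c}u\le f$ in that subset.
\end{lemma}

\begin{proof}
Both claims are immediate for \eqref{ND}. For \eqref{D}, mollifying $u$ and passing to the limit gives
\[
D_tG(u)=G'(u)g_0-G''(u)g_iD_iu+D_i(G'(u)g_i).
\]
Also by mollification, a nonpositive distribution of the form $g_0+D_ig_i$, with $g_0\in L_1$ and $g_i\in L_2$, may be tested with any nonnegative continuous function that has compact support and spatial gradient in $L_2$. Let $0\le\phi\in C_0^\infty$. Testing $L_hu\le0$ with $G'(u)\phi$ proves (i). Testing $L1\ge0$ with $u\phi$ gives $\int(c_iuD_i\phi+c_0u\phi)\ge-\int\phi\,c_iD_iu$, which proves (ii).
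\end{proof}

We fix smooth convex non-decreasing functions $G_\eps$ with $(s-\eps)_+\le G_\eps(s)\le(s-\eps/2)_+$. If $L_hv\le0$ in $\{v>0\}$, then $L_hG_\eps(v)\le0$ in the whole domain of $v$.

\begin{lemma}\label{cyl}
Let $C=B_r(y)\times(t_1,t_2)$. Suppose that $b,c,f_i\in L_{2p_0}(C)$, $c_0,f_0\in L_{p_0}(C)$, and $L1\ge0$ in $C$.

{\rm(i)} There is $w\in V(C)$ with $Lw=f$ in $C$ and $w=0$ on $\partial_pC$.

{\rm(ii)} If $u\in V(C)$, $Lu\le0$ in $\{u>0\}$, and $u\le0$ on $\partial_pC$, then $u\le0$ in $C$.

{\rm(iii)} Let $C'\subset C$ be a cylinder at a positive distance from $\partial_pC$. If $u\in V(C)$ and $Lu=0$, then $\|Du\|_{L_2(C')}$ for \eqref{D}, and $\|u\|_{W^{1,2}_{p_0}(C')}$ for \eqref{ND}, is at most $N(L,C,C')\sup_C|u|$.

{\rm(iv)} If $C=C_r(Y)$, $r\le R_0$, $L=L_h$, and $(n+2)/2<p\le p_0$, then in {\rm(i)}
\[
\sup_C|w|\le N\Big(r^{2-\frac{n+2}p}\|f_0\|_{L_p(C)}+r^{1-\frac{n+2}{2p}}\sum_{i=1}^n\|f_i\|_{L_{2p}(C)}\Big).
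\]
The constant depends only on $n,\nu,p,p_0$, a bound for $r^{1-(n+2)/(2p_0)}\|h\|_{L_{2p_0}(C)}$, and, for \eqref{ND}, on $\omega_a$ and $R_0$.
\end{lemma}

\begin{proof}
In (ii) we may replace $u$ by $G_\eps(u)$ and use Lemma \ref{chain}. Thus we may assume that $L=L_h$, $L_hu\le0$ in $C$, $u\ge0$, and $u=0$ near $\partial_pC$. In (iv) we may scale to $r=1$.

For \eqref{D}, parts (ii) and (iii) follow from the energy inequality. Parts (i) and (iv) are the existence, boundedness, and H\"older continuity theorems of \cite[Chapter III, Sections 4, 7, and 10]{LSU}. Their hypothesis is that $|b|^2$, $|c|^2$, $c_0$, $f_0$, $f_i^2$ belong to $L_p$ with $p>(n+2)/2$.

For \eqref{ND}, the operator $L_0$ is an isomorphism from $\{u\in W^{1,2}_p(C):u=0\text{ on }\partial_pC\}$ onto $L_p(C)$, with bounds depending on $a_{ij}$ only through $\nu$ and $\omega_a$; see \cite{DK} and the proof of \cite[Lemma 3.3]{CDK}. Since $p>(n+2)/2$, the embedding theorem gives
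\[
\|Du\|_{L_{2p}}+\sup|u|\le\eps\|u\|_{W^{1,2}_p}+N_\eps\|u\|_{L_p}.
\]
Hence $\|u\|_{W^{1,2}_p}\le N\|Lu\|_{L_p}+N\|u\|_{L_p}$ in $C\cap\{t<s\}$, uniformly in $s$. Gronwall's inequality removes the last term. This proves (iv), then (i) by the method of continuity, and (iii) by the usual localization. For (ii), mollify $a_{ij}$, $h$, and $L_hu$. The solutions of the resulting problems are nonpositive by the classical maximum principle, and they converge to $u$ by the estimate just proved.
\end{proof}

\begin{lemma}\label{psi}
Let $r\le R_0$. The constants below depend on $n,\nu,p_0$ and, for \eqref{ND}, on $\omega_a$ and $R_0$.

{\rm(i)} For each $\eps>0$ there is $\tau=\tau(\eps)\in(0,1)$ such that every cylinder $C=B_r(y)\times(s,s+\tau r^2)$ carries a function $\psi\in V(C)$ with
\[
L_0\psi=0,\qquad r^{-2}|x-y|^2\le\psi\le r^{-2}|x-y|^2+\eps.
\]

{\rm(ii)} If $0\le u\in V(C_r(Y))$ and $L_0u\ge1$, then $u(Y)\ge r^2/N$.
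\end{lemma}

\begin{proof}
Put $\phi=r^{-2}|x-y|^2$. Then $L_0\phi=f_0-D_if_i$ in $C$, with $r^2|f_0|+r|f_i|\le N$. Extend $f_0$ and $f_i$ by zero to $C_r(y,s+\tau r^2)$, and solve $L_0w=f$ there with zero boundary values. By Lemma \ref{cyl}(iv), $|w|\le N\tau^{1/(2p_0)}\le\eps/2$ for small $\tau$. Take $\psi=\phi-w+\eps/2$.

For (ii), let $\eps=1/2$ and write $Y=(y,s+\tau r^2)$. The maximum principle gives $u\ge t-s-\tau r^2\psi$ in $C$. Thus $u(Y)\ge\tau r^2/2$.
\end{proof}

\begin{lemma}\label{iter}
Let $\kappa,\theta\in(0,1)$ and $v\in\cS_h(C_R(X))$. Suppose that $v(Y)\le\theta\sup_{Q\cap C_r(Y)}v_+$ whenever $Y\in Q$, $C_r(Y)\subset C_R(X)$, and $d(Y)\le\kappa r$. Then
\[
v(X)\le\theta^{-1}\Big(\frac{d(X)}R\Big)^{\alpha_0}\sup_{Q\cap C_R(X)}v_+,\qquad \alpha_0=\frac{\ln(1/\theta)}{\ln(1+1/\kappa)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\rho=d(X)\le R$. Put $\Lambda=1+1/\kappa$ and $r_j=(\Lambda^j-1)\rho$. Let $M_0=v_+(X)$ and $M_j=\sup_{Q\cap C_{r_j}(X)}v_+$ for $j\ge1$. In $C_{r_j}(X)$ we have $d\le\Lambda^j\rho=\kappa(r_{j+1}-r_j)$. Hence $M_j\le\theta M_{j+1}$ as long as $r_{j+1}\le R$. So $M_0\le\theta^jM_j$ for the largest $j$ with $\Lambda^j\rho\le R$, and for this $j$ we have $\theta^{j+1}\le(\rho/R)^{\alpha_0}$.
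\end{proof}

\section{Pointwise estimates and the growth lemma}\label{sec3}

In this section and the next we assume that
\begin{equation}\label{setting}
\begin{gathered}
h=h^0+h^1,\qquad [h^0]_{1,2p_0}\le K,\qquad[h^1]_{1,2p_0}\le K,\\
\text{\eqref{decay} holds for the drift $h^0$ with some $\alpha\in(0,1]$ and $N_0\ge1$.}
\end{gathered}
\end{equation}
For Theorem \ref{main} one takes $h^0=0$. All constants may depend on the \emph{data}, by which we mean $n,\nu,p_0,K,\alpha,N_0,T$ and, for \eqref{ND}, $\omega_a$. We define $\kappa$ by
\begin{equation}\label{kappa}
N_0(2\kappa)^\alpha=1/32,
\end{equation}
and for $C=C_r(Y)$ we put
\[
\mu(C)=r^{-n-3}\int_{Q\cap C}d^2|h^1|\,dX.
\]

A logarithmic substitution, as in Moser's work \cite{Mo}, turns the drift into a right-hand side.

\begin{lemma}\label{log}
Let $Y\in Q$, $C=C_r(Y)$, $q=N_0(d(Y)/r)^\alpha$, and let $v\in\cS_h(C)$ satisfy $v\le1$. Suppose that $w\in V(Q_\delta\cap C)$ for all $\delta>0$, that $0\le w\le\bar w$ with a constant $\bar w$, and that $L_{h^0}w\ge|h^1|^2/(4\nu)$ in $\{v>0\}$. Then $v(Y)\le2q+2\bar w$. If $q\le1/2$, then also $v(Y)\le1-e^{-2\bar w}/4$.
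\end{lemma}

\begin{proof}
For $\theta\in(0,1)$, the function $\Phi(s)=-\ln(1-\theta s)$ satisfies $\Phi(0)=0$ and $\Phi''=(\Phi')^2$. By Lemma \ref{chain}, in $\{v>0\}$ we have
\[
L_{h^0}\Phi(v)\le|h^1|\,\Phi'(v)|Dv|-\nu\,\Phi'(v)^2|Dv|^2\le\frac{|h^1|^2}{4\nu}.
\]
The function $\Phi(v)-w$ is positive only where $v$ is. Hence it belongs to $\cS_{h^0}(C)$, and \eqref{decay} gives
\[
-\ln(1-\theta v(Y))\le q\ln\frac1{1-\theta}+\bar w.
\]
For $\theta=1/2$ the left-hand side is at least $v(Y)/2$, which proves the first claim. If $q\le1/2$, then
\[
1-v(Y)\ge1-\theta v(Y)-(1-\theta)\ge(1-\theta)^{1/2}e^{-\bar w}-(1-\theta).
\]
The choice $1-\theta=e^{-2\bar w}/4$ proves the second claim.
\end{proof}

\begin{lemma}[Pointwise estimates]\label{point}
Let $\sigma\in(0,1)$, $Y\in Q$, $d(Y)\le r\le R_0$, and $C=C_r(Y)$. Suppose that $v\in\cS_h(C)$, $v\le1$, and $v\le0$ where $d\le\sigma r$. Then
\begin{equation}\label{good}
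v(Y)\le2N_0(d(Y)/r)^\alpha+N\mu(C)^\vartheta,
\end{equation}
and
\begin{equation}\label{bad}
v(Y)\le1-\eta\qquad\text{if }d(Y)\le2\kappa r.
\end{equation}
Here $\vartheta=\vartheta(n,p_0)>0$, while $N$ and $\eta\in(0,1)$ depend only on the data, $\sigma$, and $R_0$.
\end{lemma}

\begin{proof}
The open set $E=Q_{\sigma r}\cap C$ contains $\{v>0\}$. Let $w\ge0$ solve
\[
L_0w+1_Eh^0_iD_iw=1_E|h^1|^2/(4\nu)\quad\text{in }C,\qquad w=0\quad\text{on }\partial_pC.
\]
Write $|h^1|_p=r^{1-(n+2)/p}\|h^1\|_{L_p(E)}$, and fix $p$ strictly between $(n+2)/2$ and $p_0$. By \eqref{cover} and Lemma \ref{cyl}(iv), $w\le N|h^1|_{2p}^2$. We have $|h^1|_{2p_0}\le N$ by \eqref{cover}, and $|h^1|_1\le\sigma^{-2}\mu(C)$. H\"older's inequality now gives both $w\le N$ and $w\le N\mu(C)^\vartheta$. It remains to apply Lemma \ref{log}.
\end{proof}

We call $C_R(X)$ \emph{late} if $X\in Q$ and $C_R(X)\subset\{t>R^2\}$. In that case $R\le\sqrt T$, and every $C_r(Y)\subset C_R(X)$ with $Y\in Q$ is late as well. The next lemma is the only place in the proof of sufficiency where \eqref{M} is used.

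\begin{lemma}\label{count}
Suppose that $h^1$ satisfies \eqref{M} for some $\eps$. Let $0<\tau\le1/16$ and $R_k=\tau^kR$. Let $C^k=C_{R_k}(X_k)$, $0\le k\le m$, be late cylinders with $C^0\supset\dots\supset C^m$ and $d(X_m)\le R_m$. Then, for every $\mu_0>0$,
\[
\#\{k:\mu(C^k)>\mu_0\}\le1+N(n)\mu_0^{-1}\big(\eps m\ln(1/\tau)+K_\eps\big).
\]
\end{lemma}

\begin{proof}
Let $m\ge1$ and take $Z\in\partial_pQ$ with $|Z-X_m|<2R_m$. Since $X_m\in\overline{C^k}$, we have $C^k\subset\hat C_{4R_k}(Z)$. Thus $\cM_{h^1}(Z,s)\ge8^{-n-3}\mu(C^k)$ for $s\in[4R_k,8R_k]$, and these intervals are disjoint. Moreover, $t_Z\ge R^2-4R_m^2\ge R^2/4\ge(8R_1)^2$. Applying \eqref{M} on $[4R_m,8R_1]$, we get $\sum_{k=1}^m\mu(C^k)\le N(n)(\eps m\ln(1/\tau)+K_\eps)$.
\end{proof}

\begin{lemma}[Growth lemma]\label{growth}
There is $\eps_0>0$, depending only on the data, with the following property. Suppose that $h^1$ satisfies \eqref{M} for $\eps=\eps_0$. Then there is $\theta\in(0,1)$, depending only on the data and $K_{\eps_0}$, such that
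\[
v(X_0)\le\theta\sup_{Q\cap C_R(X_0)}v_+
\]
whenever $C_R(X_0)$ is late, $d(X_0)\le\kappa R$, and $v\in\cS_h(C_R(X_0))$.
\end{lemma}

\begin{proof}
It suffices to treat $G_\eps(v)$. So we assume that $v\ge0$, that $L_hv\le0$ in all of $Q\cap C_R(X_0)$, and that $v=0$ where $d$ is small.

Put $\tau=\kappa/32$ and $R_k=\tau^kR$. Let $N$ and $\eta$ be the constants of Lemma \ref{point} for $\sigma=\kappa\tau$ and radii at most $\sqrt T$. Define $H$ and $\mu_0$ by
\[
H=2/\eta,\qquad N(32^{n+3}\mu_0)^\vartheta=1/16.
\]
Take any $\Delta_0>\sup v-v(X_0)\ge0$. We shall construct points $X_k\in Q$ and numbers $\Delta_k>0$ such that the cylinders $C^k=C_{R_k}(X_k)$ decrease and
\begin{equation}\label{ind}
d(X_k)\le\kappa R_k,\qquad v\le v(X_k)+\Delta_k\quad\text{in }Q\cap C^k.
\end{equation}
This holds for $k=0$. Suppose that it holds for some $k$. Call $k$ \emph{good} if $\mu(C^k)\le\mu_0$, and \emph{bad} otherwise. Put
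\[
\Sigma=\{X\in Q:d(X)\le\kappa R_{k+1}\}.
\]
By \eqref{kappa} and Lemma \ref{point}, we have the following statement.

\smallskip
\noindent$(*)$ \emph{Let $Y\in Q$, $C=C_r(Y)\subset C^k$, $r\ge R_k/32$, and $d(Y)\le2\kappa r$. Let $\tilde v$ be an increasing affine function of $v$ with $\tilde v\le1$ in $Q\cap C$ and $\tilde v\le0$ in $\Sigma\cap C$. Then $\tilde v(Y)\le1-\eta$. If $k$ is good, then $\tilde v(Y)\le1/8$.}
\smallskip

Set $S=v(X_k)+\Delta_k$. Let $\Delta'=2\Delta_k$ if $k$ is good, and $\Delta'=H\Delta_k$ if $k$ is bad.

\emph{Step 1: moving toward the boundary.} There is $Y_0\in\Sigma\cap C_{R_k/2}(X_k)$ with $v(Y_0)>S-\Delta'$. Otherwise $(*)$ would apply to $\tilde v=1+(v-S)/\Delta'$ in $C_{R_k/2}(X_k)$. This is impossible, since $\tilde v(X_k)=1/2$ if $k$ is good and $\tilde v(X_k)=1-\eta/2$ if $k$ is bad.

\emph{Step 2: moving along the boundary.} Given $Y_i$, choose
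\[
Y_{i+1}\in\Sigma\cap C_{R_k/16}(Y_i)\quad\text{with}\quad v(Y_{i+1})>v(Y_i)+\Delta'/8
\]
if there is such a point, and stop otherwise. For $i\le7$ we have $C_{R_k/16}(Y_i)\subset C^k$. A point $Y_8$ would therefore lie in $Q\cap C^k$ and satisfy $v(Y_8)>S$, contrary to \eqref{ind}. So the process stops at some $Y_i$ with $i\le7$, which we call $X_{k+1}$. Then $X_{k+1}\in\Sigma$, $C^{k+1}\subset C_{R_k/16}(X_{k+1})\subset C^k$, and
\begin{align}
v(X_{k+1})&>S-\Delta'\ge v(X_k)-H\Delta_k,\label{loss}\\
v&\le v(X_{k+1})+\Delta'\quad\text{in }Q\cap C^k,\label{up1}\\
v&\le v(X_{k+1})+\Delta'/8\quad\text{in }\Sigma\cap C_{R_k/16}(X_{k+1}).\label{up2}
\end{align}

\emph{Step 3: the new gap.} If $k$ is bad, then \eqref{up1} gives \eqref{ind} for $k+1$ with $\Delta_{k+1}=H\Delta_k$. Let $k$ be good, and let $Y\in Q\cap C^{k+1}$. For $r=R_k/32$ we have $d(Y)\le2R_{k+1}=2\kappa r$ and $C_r(Y)\subset C_{R_k/16}(X_{k+1})$. By \eqref{up1} and \eqref{up2}, the statement $(*)$ applies in $C_r(Y)$ to
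\[
\tilde v=\frac{v-v(X_{k+1})}{\Delta'}-\frac18.
\]
Hence $v(Y)\le v(X_{k+1})+\Delta'/4$. This is \eqref{ind} for $k+1$ with $\Delta_{k+1}=\Delta_k/2$.

\emph{Step 4: summation.} Let $j_m$ be the number of bad indices $k<m$. Then $\Delta_m=2^{-m}(2H)^{j_m}\Delta_0$. The numbers $H$, $\mu_0$, and $\tau$ depend only on the data. So by Lemma \ref{count} we can choose $\eps_0$, depending only on the data, such that
\[
\Delta_m\le N(2/3)^m\Delta_0\quad\text{for all }m,
\]
where $N$ depends also on $K_{\eps_0}$. Since $d(X_m)\to0$, we have $v(X_m)=0$ for large $m$. Summing \eqref{loss} gives $v(X_0)\le H\sum_k\Delta_k\le N_1\Delta_0$. Letting $\Delta_0$ decrease to $\sup v-v(X_0)$ proves the lemma with $\theta=N_1/(N_1+1)$.
\end{proof}

By Lemma \ref{iter}, under the hypothesis of Lemma \ref{growth} the estimate
\begin{equation}\label{late}
v(X)\le N'\Big(\frac{d(X)}R\Big)^{\alpha'}\sup_{Q\cap C_R(X)}v_+\quad\text{for all late }C_R(X)\text{ and }v\in\cS_h(C_R(X))
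\end{equation}
holds for some $\alpha'>0$ and $N'$, depending only on the data and $K_{\eps_0}$. The full condition (M) restores the exponent.

\begin{pro}\label{sharp}
If $h^1$ satisfies {\rm(M)}, then \eqref{late} holds for every $\alpha'\in(0,\alpha)$, with $N'$ depending only on the data, $\alpha'$, and the constants $K_\eps$.
\end{pro}

\begin{proof}
We know that \eqref{late} holds with some exponent $\alpha_1>0$ and some constant $N_1$. Fix $\alpha''\in(\alpha',\alpha)$. Choose $\tau\le1/16$, then $\sigma\in(0,1)$, and then $\mu_1>0$, so that each of the numbers
\[
2N_0(8\tau)^\alpha,\qquad N_1(2\sigma)^{\alpha_1},\qquad N(4^{n+3}\mu_1)^\vartheta
\]
is at most $\tau^{\alpha''}/3$. Here $N$ is the constant in \eqref{good} for this $\sigma$ and radii at most $\sqrt T$.

We may assume that $d(X)\le R$. Put $R_k=\tau^kR$, $C^k=C_{R_k}(X)$, and $M_k=\sup_{Q\cap C^k}v_+$. Let $m$ be the largest integer with $d(X)\le R_m$. We claim that
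\begin{equation}\label{contract}
M_{k+1}\le\tau^{\alpha''}M_k\qquad\text{if }k<m\text{ and }\mu(C^k)\le\mu_1.
\end{equation}
Let $M_k>0$ and put $l=\tau^{\alpha''}M_k/3$. If $Y\in Q\cap C_{R_k/2}(X)$ and $d(Y)\le\sigma R_k$, then the known case of \eqref{late} in $C_{R_k/2}(Y)\subset C^k$ gives $v(Y)\le l$. Now let $Y\in Q\cap C^{k+1}$. Then $d(Y)\le2\tau R_k$ and $C_{R_k/4}(Y)\subset C_{R_k/2}(X)$. So \eqref{good} applies to $(v-l)/M_k$ in $C_{R_k/4}(Y)$ and yields $v(Y)\le3l$. This proves \eqref{contract}.

By Lemma \ref{count} with a small $\eps$, at most $(1-\alpha'/\alpha'')m+N$ indices $k<m$ have $\mu(C^k)>\mu_1$. For these we use $M_{k+1}\le M_k$. Therefore $v(X)\le M_m\le N\tau^{\alpha'm}M_0$. Since $\tau^{m+1}<d(X)/R$, the proof is complete.
\end{proof}

\section{Weighted uniform estimate}\label{sec4}

The proof below follows the scheme of \cite[Theorem 3.5]{CS} and \cite[Proposition 4.1]{CDK}. A separate argument is needed near $t=0$, where (M) imposes no restriction.

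\begin{pro}\label{UF}
Suppose that $h=b-c$ satisfies \eqref{setting} and \eqref{late}, and let $0<\beta<\min\{\alpha',1\}$. Let $f\in F_\beta$, $u\in W(Q)$, and $l\ge\sup_{\partial_pQ}u_+$. If $Lu\le f$ in $Q\cap\{u>l\}$, then
\[
u\le l+Nd^\beta\|f\|_{F_\beta}\quad\text{in }Q,
\]
where $N$ depends only on the data, $\alpha'$, $N'$, and $\beta$.
\end{pro}

\begin{proof}
We may assume that $l>\sup_{\partial_pQ}u_+$. Then $u<l$ where $d$ is small, so
\[
M:=\sup_Qd^{-\beta}(u-l)_+<\infty.
\]
We may also assume that $M>0$. Choose $\sigma\in(0,1)$ and $\Lambda\ge1$ with
\[
\sigma^\beta=1/4,\qquad N'\Lambda^{-\alpha'}(\Lambda+1)^\beta\le1/4.
\]
Let $\eta$ be the constant in \eqref{bad} for $\sigma\kappa/\Lambda$ in place of $\sigma$ and for $R_0=\Lambda\sqrt T/\kappa$. Choose an integer $m\ge1$ with $(1-\eta)^m(2\Lambda)^\beta\le1/4$.

Fix $X=(x,t)\in Q$ and put $\rho=d(X)$. Let $r=\Lambda\rho$ if $t\ge2\Lambda^2\rho^2$, and $r=m\Lambda\rho/\kappa$ otherwise. Put $C=C_r(X)$ and $E=Q_{\sigma\rho}\cap C$, and let $w$ solve
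\[
L_0w+1_Eh_iD_iw=1_Ef_0-D_i(1_Ef_i)\quad\text{in }C,\qquad w=0\quad\text{on }\partial_pC.
\]
By \eqref{cover} and Lemma \ref{cyl}(iv), $\bar w:=\sup_C|w|\le N\rho^\beta\|f\|_{F_\beta}$. The function
\[
v=u-l-M\rho^\beta/4-w-\bar w
\]
satisfies $v\le u-l-M\rho^\beta/4\le M(d^\beta-\rho^\beta/4)$. Hence $\{v>0\}\subset E\cap\{u>l\}$, and $v\in\cS_h(C)$ by Lemma \ref{chain}(ii). We claim that
\begin{equation}\label{quarter}
v(X)\le M\rho^\beta/4.
\end{equation}

\emph{Case 1: $t\ge2\Lambda^2\rho^2$.} The cylinder $C$ is late, and $v\le M(\Lambda+1)^\beta\rho^\beta$ in $Q\cap C$. So \eqref{quarter} follows from \eqref{late}.

\emph{Case 2: $t<2\Lambda^2\rho^2$.} Put $r'=r/m$. By Lemma \ref{geom}, $d\le2\Lambda\rho=2\kappa r'$ in $Q\cap C$. Therefore \eqref{bad} gives $v(Y)\le(1-\eta)\sup_{Q\cap C_{r'}(Y)}v_+$ for all $Y\in Q$ with $C_{r'}(Y)\subset C$. Using this $m$ times, we obtain $v(X)\le(1-\eta)^mM(2\Lambda\rho)^\beta$, and \eqref{quarter} follows.

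By \eqref{quarter}, $u(X)-l\le M\rho^\beta/2+2\bar w$. Since $X$ is arbitrary, $M\le M/2+N\|f\|_{F_\beta}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec5}

\begin{proof}[Proof of Theorems \ref{main} and \ref{third}]
\emph{Step 1: the a priori estimate.} We check that Proposition \ref{UF} applies to the drifts $\zeta(b-c)$, uniformly over all measurable $\zeta$ with $0\le\zeta\le1$.

For Theorem \ref{main}, take $h^0=0$, $h^1=\zeta(b-c)$, and $\beta<\alpha'<\alpha<\beta_*$, and use Proposition \ref{sharp}.

For Theorem \ref{third}, first apply Lemma \ref{log} to the pair $(0,\zeta h^0)$ in place of $(h^0,h^1)$, with the function $w/(4\nu)$ from \eqref{potential}. Its second assertion and Lemma \ref{iter} give \eqref{decay} for the drift $\zeta h^0$, with a positive exponent and a constant that depend only on $L_0$, $Q$, $p_0$, and $K$. So the pair $(\zeta h^0,\zeta h^1)$ satisfies \eqref{setting}. Let $\eps_0$ be the corresponding constant of Lemma \ref{growth}. Then \eqref{late} holds for some $\alpha'>0$, and we take $\beta<\min\{\alpha',1\}$.

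In both cases, uniqueness follows from Proposition \ref{UF} with $f=0$ and $l=0$.

\emph{Step 2: approximate solutions.} Let $\cC$ be a cylinder containing the $2$-neighborhood of $Q$. For $k\ge1$, take a smooth function $0\le\zeta_k\le1$ that vanishes on $\{d\le1/k\}$ and equals $1$ on $\{d\ge2/k\}$. Extend $b,c,c_0,f_0,f_i$ by zero outside $Q$. For $\lambda>0$, let $L^k$ be the operator with principal part $L_0$ and coefficients
\[
b^k=\zeta_kb,\qquad c^k=\zeta_kc,\qquad c_0^k=\zeta_kc_0+c_iD_i\zeta_k+\lambda1_{\{d<1/k\}}.
\]
Let $f^k=\zeta_kf_0-D_i(\zeta_kf_i)$.

We have $L^k1\ge0$ in $\cC$. To see this, we must check that
\[
\int_Q\big(c_0\zeta_k\phi+c_iD_i(\zeta_k\phi)\big)\,dX\ge0\qquad\text{for }0\le\phi\in C_0^\infty(\cC).
\]
By a partition of unity, we may assume that $\phi$ is supported in $\hat C_{d(X)/2}(X)$ for some $X\in Q$. By Lemma \ref{geom}, multiplication by a cutoff function of $t$ then moves the support into $Q$. We use \eqref{sign} and let the cutoff increase to $1$ on $Q\cap\hat C_{d(X)/2}(X)$.

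Let $u_k,w_k\in V(\cC)$ solve $L^ku_k=f^k$ and $L_{b^k-c^k}w_k=f^k$ with zero values on $\partial_p\cC$. By Lemma \ref{chain}(ii) and the maximum principle, $\pm(u_k-w_k)\le\sup|w_k|$. Thus $|u_k|\le S_k:=2\sup|w_k|$, and $S_k$ does not depend on $\lambda$.

Let $Z=(z,t_Z)\in\partial_pQ$. In $C_{1/k}(Z)$ we have $L_0u_k+\lambda u_k=0$. Given $\eps>0$, take $\tau$ and $\psi$ from Lemma \ref{psi}(i) for the cylinder $B_{1/k}(z)\times(s,t_Z)$, where $s=t_Z-\tau k^{-2}$. The maximum principle for $L_0+\lambda$ gives $|u_k|\le S_k(\psi+e^{-\lambda(t-s)})$ there. Hence
\[
|u_k(Z)|\le S_k\big(\eps+e^{-\lambda\tau/k^2}\big).
\]
We choose $\eps$ and then $\lambda$, depending on $k$, so that $|u_k|\le1/k$ on $\partial_pQ$. Step 1 now yields
\begin{equation}\label{uk}
|u_k|\le1/k+Nd^\beta\|f\|_{F_\beta}\quad\text{in }Q,
\end{equation}
with $N$ independent of $k$.

\emph{Step 3: passage to the limit.} Let $j\ge k$. By \eqref{uk}, outside $Q_{2/k}$ we have
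\[
|u_j-u_k|\le l_k:=2/k+2N(2/k)^\beta\|f\|_{F_\beta}.
\]
In $Q_{2/k}$ we have $Lu_j=Lu_k=f$. By Proposition \ref{UF}, $|u_j-u_k|\le l_k$ in all of $Q$. So $u_k$ converges uniformly on $\bar Q$ to a function $u$, which satisfies \eqref{est}. Apply Lemma \ref{cyl}(iii) to $u_j-u_k$ in the cylinders $Q\cap\hat C_{d(X)/2}(X)$. It follows that $Du_k$ converges in $L_{2,\loc}(Q)$ for \eqref{D}. For \eqref{ND}, $D_tu_k$ and $D^2u_k$ converge in $L_{p_0,\loc}(Q)$ and $Du_k$ converges in $L_{2p_0,\loc}(Q)$. Hence $Lu=f$ and $u\in W(Q)$.

\emph{Step 4: boundary data.} Let $(c_0,c)\in F_\beta$. Then $[b]_{1,2p_0}<\infty$, and $Lg\in F_\beta$ for every smooth $g$ on $\bR^{n+1}$. So \eqref{DP} is solvable for smooth $g$. A continuous $g$ is a uniform limit of smooth ones. The corresponding solutions converge uniformly by Proposition \ref{UF}, and we conclude as in Step 3.
\end{proof}

The next lemma shows that a suitable bounded drift makes the constant in a Harnack-type inequality arbitrarily close to $1$.

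\begin{lemma}\label{transport}
Let $r\le\sqrt T$ and $P=B_{4r}(y)\times(s-r^2,s)$. Consider the inequality
\begin{equation}\label{harnack}
\inf_{B_{2r}(y)}u(\cdot,s)\ge\theta\inf_{B_r(y)}u(\cdot,s-r^2)\quad\text{for all }0\le u\in V(P)\text{ with }L_bu\ge0.
\end{equation}

{\rm(i)} It holds for $b=0$ and some $\theta=\theta_1\in(0,1)$.

{\rm(ii)} For each $\eta\in(0,1)$ it holds with $\theta=1-\eta$ for some $b$ with $|b|\le N_\eta/r$.

\noindent The constants $\theta_1$ and $N_\eta$ do not depend on $P$.
\end{lemma}

\begin{proof}
We scale to $P=B_4\times(-1,0)$. The constants of Lemma \ref{psi} are uniform over the rescaled operators. We may assume that the infimum on the right of \eqref{harnack} is $1$. Take $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$.

(i) Let $v$ solve $L_0v=0$ with $v=\zeta(x)$ on $\partial_pP$. Then $0\le v\le u$. For \eqref{ND}, we have $v\in W^{1,2}_p(P)$ for all $p<\infty$. Take $\psi$ from Lemma \ref{psi}(i) in $B_{1/2}\times(-1,-1+\tau/4)$, with $\eps=1/2$. Then $v\ge1-\psi$ there, so $v(0,-1+\tau/4)\ge1/2$. The Harnack inequality \cite{Mo,KS} gives $v\ge\theta_1$ on $B_2\times\{0\}$.

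(ii) It suffices to find $b$ and $0\le\varphi\in V(P)$ such that
\[
L_b\varphi\ge0\ \text{ in }P,\qquad\varphi\ge1\ \text{ on }\partial_pP\setminus(B_1\times\{-1\}),\qquad\varphi\le\eta\ \text{ on }B_2\times\{0\}.
\]
Indeed, the maximum principle then gives $u\ge1-\varphi$. Below, $A$ is a large constant.

\emph{Non-divergence case.} Take $b=Ax$, an integer $k\ge2$ with $4^{-k}\le\eta/4$, and
\[
\varphi=\Big(\frac{|x|}4\Big)^{2k}+\frac\eta4(t+1)+e^{-A(t+1)}|x|^2+\frac{2n}{\nu A}\big(1-e^{-A(t+1)}\big).
\]
Applying $L_b$ to the sum of the last two terms gives $e^{-A(t+1)}(A|x|^2-2a_{ii}+2n/\nu)\ge0$. Applying it to the first term gives at least $4^{-2k}|x|^{2k-2}(2kA|x|^2-Nk^2)$, which is at least $-\eta/4$ for large $A$. Thus $L_b\varphi\ge0$. The other two properties are clear for large $A$.

\emph{Divergence case.} Solve
\[
L_0\varphi+A|D\varphi|=0\quad\text{in }P,\qquad\varphi=1-\zeta\quad\text{on }\partial_pP.
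\]
This is possible because the map sending $\varphi$ to the solution of $L_0\tilde\varphi=-A|D\varphi|$ with these boundary values is a contraction in the norm $\|e^{-\lambda t}D\varphi\|_{L_2(P)}$ for large $\lambda$, by the energy inequality. Put $b=AD\varphi/|D\varphi|$, and $b=0$ where $D\varphi=0$. Then $L_b\varphi=0$. By uniqueness in the energy class and Lemma \ref{cyl}, $\varphi\in V(P)$ and $0\le\varphi\le1$.

In the rest of the proof, constants do not depend on $A$. Since $L_0\varphi\le0$, Caccioppoli's inequality bounds $D\varphi$ in $L_2(B_{7/2}\times(-1,0))$. Test the equation with a nonnegative function in $C_0^\infty(B_{7/2})$ that equals $1$ on $B_3$. With $P'=B_3\times(-1,0)$, this gives
\[
\int_{P'}|D\varphi|\,dX\le N/A.
\]
Let $0\le\chi\in C_0^\infty(B_3)$ have integral $1$, and put $\bar\varphi(t)=\int\varphi(x,t)\chi(x)\,dx$. Testing with $\chi$ and using the Poincar\'e inequality, we get
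\begin{equation}\label{avg}
\bar\varphi(t_2)\le\bar\varphi(t_1)+N/A\quad\text{for }t_1<t_2,\qquad\int_{P'}|\varphi-\bar\varphi|\,dX\le N/A.
\end{equation}
Given $\eps\in(0,1)$, take $\psi$ from Lemma \ref{psi}(i) in $B_{1/2}\times(-1,-1+\tau/4)$. Then $\varphi\le\psi$ there, so $\varphi\le2\eps$ in $B_{\sqrt\eps/2}\times(-1,-1+\tau/4)$. By \eqref{avg}, we have $\bar\varphi(t_1)\le2\eps+N_\eps/A$ for some $t_1<-3/4$, and consequently
\[
\int_{B_3\times(-1/2,0)}\varphi^2\,dX\le\int_{B_3\times(-1/2,0)}\varphi\,dX\le N\eps+N_\eps/A.
\]
The local maximum estimate for nonnegative subsolutions of $L_0$ \cite{Mo} gives $\varphi^2\le N\eps+N_\eps/A$ on $B_2\times\{0\}$. We choose $\eps$ small and then $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} shows that (i) implies (ii), and (ii) clearly implies (iii). We assume that (i) fails, fix $\beta\in(0,1)$, and construct a drift that violates (iii).

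\emph{Step 1: chains.} Put $\xi=1/(10J)$ and $\lambda=\sqrt{1+\xi^2}$. A \emph{chain} of length $m$ is a sequence
\[
X_j=(x_j,t_j)=X_Z(s_j),\qquad s_j=\lambda^js_0>0,\qquad0\le j\le m,
\]
on one of the curves in (J). Its \emph{links} are the disjoint cylinders
\[
P_j=B_{4\xi s_j}(x_{j+1})\times(t_{j+1},t_j),\qquad0\le j<m.
\]
We have $t_j-t_{j+1}=(\xi s_j)^2$, $|x_{j+1}-x_j|\le\xi s_j$, and $s_j/J\le d(X_j)\le Js_j$. Therefore $P_j\subset C_{5\xi s_j}(X_j)\subset Q$, and
\begin{equation}\label{size}
s_j/(2J)\le d\le2Js_j\quad\text{in }C_{5\xi s_j}(X_j),\qquad0\le j\le m.
\end{equation}

Given $\eps>0$, call $P_j$ \emph{marked} if $\gamma(X_j)\ge\eps$. Let $\ell_\eps(m)$ be the largest number of marked links in a chain of length $m$. This sequence is subadditive, so
\[
\delta_\eps:=\lim_{m\to\infty}\ell_\eps(m)/m=\inf_m\ell_\eps(m)/m.
\]
We claim that $\delta_\eps>0$ for some $\eps$. Let $\sigma\in(0,1)$ and $s\in[s_j,s_{j+1}]$. Split $Q\cap\hat C_s(Z)$ according to whether $d\le\sigma s$. Since $\gamma$ is bounded and temperate,
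\[
\cM_{\gamma/d}(Z,s)\le N\sigma+N_\sigma\gamma(X_j).
\]
Also $\cM_{\gamma/d}\le N$ at all scales. Given $r<R\le\sqrt{t_Z}$ with $\lambda r\le R/J$, take the longest chain at $Z$ with $s_0=r$ and $s_m\le R/J$. Then $m\le N\ln(R/r)$ and
\[
\int_r^R\cM_{\gamma/d}(Z,s)\,\frac{ds}s\le N+(N\sigma+N_\sigma\eps)m+N_\sigma\ell_\eps(m).
\]
If all $\delta_\eps$ were zero, then choosing $\sigma$ and then $\eps$ small would give (M). This proves the claim. We fix such an $\eps$ and omit it from $\ell_\eps$ and $\delta_\eps$.

\emph{Step 2: raising the density.} Choose $\eta\in(0,1)$ with
\begin{equation}\label{eta}
(1-\eta)\,\theta_1^{2\eta}\lambda^\beta>1.
\end{equation}
We use an argument known for sets of positive upper Banach density; cf.\ \cite{Hi}. Take an integer $k$ with $(1-\eta)\ell(k)\le\delta k$. For each multiple $m$ of $k$ there is a chain of length $m$ with at least $\delta m$ marked links. Divide it into $m/k$ blocks of $k$ consecutive links. At least $\delta m/\ell(k)\ge(1-\eta)m/k$ blocks contain a marked link. Since $\gamma$ is temperate, $\gamma\ge\eps'$ on all links of these blocks, where $\eps'>0$ does not depend on the chain.

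Call a link \emph{active} if $\gamma\ge\eps'$ on it. We have found arbitrarily long chains with at most $\eta m$ inactive links. Since $s_m\le\sqrt T$, we can bring $s_m$ below any prescribed level by deleting a number of final links that depends only on that level. By induction we obtain a sequence of chains with lengths $m\to\infty$, each with at most $2\eta m$ inactive links, whose intervals $[s_0/(2J),2Js_m]$ are pairwise disjoint. By \eqref{size}, the cylinders $C_{5\xi s_j}(X_j)$ from different chains do not meet.

\emph{Step 3: the drift.} On each active link $P_j$ of these chains, let $b$ be given by Lemma \ref{transport}(ii) with $r=\xi s_j$. Put $b=0$ elsewhere. By \eqref{size}, $|b|\le K\gamma/d$ with $K=2JN_\eta/(\xi\eps')$.

Suppose that $u\in W(Q)$, $L_bu=d^{\beta-2}$, and $|u|\le Nd^\beta$. We first note that $u\ge0$. Indeed, for $l>0$ the set $\{-u>l\}$ lies in some $Q_{\delta'}$. The drift $b1_{Q_{\delta'}}$ is bounded and so satisfies (M). Propositions \ref{sharp} and \ref{UF}, applied with this drift, give $-u\le l$.

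For one of our chains, put $I_j=\inf_{B_{\xi s_j}(x_j)}u(\cdot,t_j)$. Since $B_{\xi s_j}(x_j)\subset B_{2\xi s_j}(x_{j+1})$, Lemma \ref{transport} gives $I_j\ge(1-\eta)I_{j+1}$ if $P_j$ is active, and $I_j\ge\theta_1I_{j+1}$ otherwise. In $C_{2\xi s_m}(X_m)$ we have $b=0$ and $L_0u\ge(2Js_m)^{\beta-2}$. Hence $I_m\ge s_m^\beta/N$ by Lemma \ref{psi}(ii). Altogether,
\[
Ns_0^\beta\ge I_0\ge(1-\eta)^m\theta_1^{2\eta m}I_m\ge N^{-1}\big((1-\eta)\theta_1^{2\eta}\lambda^\beta\big)^ms_0^\beta,
\]
with $N$ independent of the chain. As $m\to\infty$, this contradicts \eqref{eta}.
\end{proof}

\begin{rem}\label{unbounded}
Statement (iii) of Theorem \ref{converse} also fails if $\gamma$ is temperate and unbounded on $Q\cap\{d\le\sqrt t/3\}$. Let $Y_i$ be points of this set with $\gamma(Y_i)\to\infty$. Take $Z_i\in\partial_pQ$ with $|Z_i-Y_i|<2d(Y_i)$, so that $t_{Z_i}\ge d(Y_i)^2$. For fixed $m$ and large $i$, the chain at $Z_i$ of length $m$ with $s_m=d(Y_i)/J$ has $\gamma(X_j)\ge1$ for all $j$. Thus $\delta_1=1$. Steps 2 and 3 above do not use the boundedness of $\gamma$.
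\end{rem}

\appendix
\section{The exponent of the principal part}

The exterior measure condition of \cite{CDK} requires that $|C_r(Z)\setminus Q|>\theta_0|C_r|$ for some $\theta_0\in(0,1)$, all $Z\in\partial_pQ$, and all $r>0$.

\begin{pro}\label{proA}
{\rm(i)} Under the exterior measure condition, $\beta_*\ge\beta_1$, where $\beta_1=\beta_1(n,\nu,\theta_0)>0$ is the exponent in \cite[Theorem 1.3]{CDK}.

{\rm(ii)} Let $\beta\in(0,1)$. Suppose that for each $f\in F_\beta$ the equation $L_0u=f$ has a solution $u\in W(Q)$ satisfying \eqref{est}, with $N$ independent of $f$. Then $\beta\le\beta_*$.
\end{pro}

\begin{proof}
(i) Lemmas 2.3 and 3.1 of \cite{CDK}, after scaling, give $\beta_0=\beta_0(n,\nu,\theta_0)\in(0,1)$ with the following property. Let $Y\in Q$ and $r\ge4d(Y)/\theta_0$. If $u\in V(Q\cap C_r(Y))$, $L_0u\le0$, and $u\le0$ on $C_r(Y)\cap\partial_pQ$, then $u(Y)\le\beta_0\sup u_+$. We apply this to $G_\eps(v)$ for $v\in\cS_0(C_r(Y))$, and use Lemma \ref{iter} with $\kappa=\theta_0/4$. It follows that
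\[
\beta_*\ge\min\Big\{1,\frac{\ln(1/\beta_0)}{\ln(1+4/\theta_0)}\Big\}.
\]
The exponent $\beta_1$ constructed in \cite[Proposition 4.1]{CDK} is at most $1$ and at most $\ln(1/\beta_0)/\ln(8/\theta_0)$.

(ii) We use the maximum principle for $L_0$ in bounded open sets \cite[Lemma 2.7]{CDK}. Let $\Psi$ be the solution for $f=d^{\beta-2}$. Then $\Psi\ge0$, and $d^\beta/N\le\Psi\le Nd^\beta$ by Lemma \ref{psi}(ii) and \eqref{est}.

Let $Y=(y,s)\in Q$, $d(Y)\le r$, and $C=C_r(Y)$. Put $\phi=r^{-2}(|x-y|^2+s-t)$. In $C$ we have $L_0\phi=f_0-D_if_i$ with $r^2|f_0|+r|f_i|\le N$. Extend $f_0$ and $f_i$ by zero. Since $d\le2r$ in $C$, we have $\|f\|_{F_\beta}\le Nr^{-\beta}$. So the corresponding solution $w$ satisfies $|w|\le N_1r^{-\beta}\Psi$. The function
\[
\chi=\phi-w+N_1r^{-\beta}\Psi
\]
satisfies $L_0\chi\ge0$ and $\chi\ge\phi\ge0$ in $Q\cap C$, and $\phi\ge1$ on $\partial_pC$. Let $v\in\cS_0(C)$ with $v\le1$. Then $G_\eps(v-\chi)$ is a subsolution in $Q\cap C$ that vanishes near $\partial_pQ\cup\partial_pC$, so it vanishes identically. Hence $v(Y)\le\chi(Y)\le N(d(Y)/r)^\beta$. This is \eqref{decay} with $\alpha=\beta$, the case $d(Y)>r$ being trivial.
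\end{proof}

\end{document}
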